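\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sn}{\mathsf{n}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ev}{ev}

\begin{document}

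\title[Bethe ansatz for quantum toroidal $\gl_{m|n}$]{Bethe ansatz for the quantum toroidal algebra associated with $\gl_{m|n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct and solve the XXZ model of the quantum toroidal superalgebra $\E_{m|n}$. On every irreducible highest weight module with finite-dimensional weight spaces we give commuting Baxter operators, polynomial in the spectral parameter and rational in the twist. We express all transfer matrices through these operators and show that their eigenvalues satisfy the Bethe equations.

We prove that the Bethe ansatz is complete for a class of modules containing the Fock modules, the MacMahon modules and their generic tensor products. For generic twist the spectrum is simple, and the eigenvectors are in bijection with the admissible solutions of the Bethe equations.
\end{abstract}

\maketitle

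\section{Introduction}

The quantum toroidal superalgebra $\E_{m|n}$ was defined by Bezerra and Mukhin in \cite{BM1}, and for all choices of parity in \cite{BM2}. The aim announced in \cite{BM1} was to study the corresponding integrable systems. The present paper constructs these systems and finds their spectrum.

We recall what is known. For quantum affine algebras, the formula for the eigenvalues of transfer matrices was conjectured in \cite{FR} and proved in \cite{FH}. For quantum toroidal $\gl_1$ the Bethe ansatz was established in \cite{FJMM2}, \cite{FJMM3}, and for Fock modules of quantum toroidal $\gl_m$ it follows from the geometry of quiver varieties, \cite{AO}. In the supersymmetric case, Feigin, Jimbo and Mukhin found a commutative subalgebra of the shuffle algebra which is expected to be the lowest term of the transfer matrices, and pointed out that the Bethe ansatz was missing, \cite{FJM2}. Related commuting families appear in \cite{GN}. Bethe equations for algebras of this kind were proposed on physical grounds in \cite{GLY}, and arise as saddle point equations in \cite{CZ}.

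\medskip

Let $L(\psi)$ be an irreducible highest weight module, where $\psi=(\psi_i(z))$ is any collection of rational functions, finite and non-zero at $0$ and $\infty$. The model depends on a twist $p=(p_i)$. Its Bethe equations are
\begin{equation}\label{BAE}
\psi_i(x_{i,k})\prod_{(j,l)\neq(i,k)}
\frac{d^{M_{i,j}}q^{-A_{i,j}}x_{i,k}-x_{j,l}}{d^{M_{i,j}}x_{i,k}-q^{-A_{i,j}}x_{j,l}}=p_i .
\end{equation}

First, we construct $R$-matrices on tensor products of the modules $L(\psi)$, see Section \ref{secR}. Then we construct commuting Baxter operators $Q_i(z)$ on $L(\psi)$. They are rational in $p$ with explicit poles, and they satisfy \eqref{BAE} with denominators cleared. Every admissible solution of \eqref{BAE} gives a non-zero eigenvector, see Theorem \ref{TQ}. The transfer matrix with an arbitrary auxiliary module $L(\psi')$ is obtained by substituting the Baxter operators into the $q$-character of $L(\psi')$, see Theorem \ref{TT}.

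Finally, we prove completeness, see Theorem \ref{TC}. For Fock modules, MacMahon modules, their generic tensor products, and more generally for all modules described by a crystal of boxes, the Bethe eigenvectors form a basis for generic $p$. In particular, the admissible solutions of \eqref{BAE} for a MacMahon module are counted by the $\gl_{m|n}$ analog of plane partitions. To our knowledge this is new even for $n=0$. For arbitrary $\psi$, every eigenvalue is a limit of admissible solutions, see Corollary \ref{limit}.

\medskip

We work with the shuffle algebra of Feigin and Odesskii. The idea of realizing a module as the quotient of a shuffle bimodule by twisted commutators is taken from \cite{FJMM2}. The reduction by leading terms and the bilinear form in Section \ref{secL} follow Negu\c{t}, \cite{N1}, \cite{N2}; for shuffle algebras of super types see also \cite{NT}. Defining $R$-matrices by reordering weight functions goes back to \cite{TV2}, see also \cite{AO}, and counting Bethe solutions at extreme twist goes back to \cite{TV1}. The crystals are those of \cite{MR}, \cite{LY}, \cite{FJMM1}, \cite{BM3}.

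There are two new ingredients. One is to view a transfer matrix as a trace over a free module of the shuffle algebra. This trace commutes with multiplication by symmetric functions, so it can be computed on very special elements. The other is an explicit asymptotic solution of \eqref{BAE} attached to each crystal, whose exponents are three-dimensional hook numbers. No prefundamental modules or PBW theorem are needed.

\medskip

We note the limits of the results. Transfer matrices are formal series in $p$. We do not construct a universal $R$-matrix, and we do not compare our transfer matrices with contour integrals of the type given in \cite{FJM1}. Outside the class of Theorem \ref{TC} we do not prove that all eigenvalues are themselves admissible. On the other hand, Sections \ref{secL}--\ref{secB} do not depend on the shape of the Dynkin diagram. They apply without change to $m=n$.

\medskip

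The text is arranged as follows. Section \ref{secL} realizes $L(\psi)$ as a space of rational functions. Section \ref{secR} defines the $R$-matrices. Section \ref{secB} treats the Baxter operators and the transfer matrices. Section \ref{secC} proves completeness. Appendix \ref{app} contains the combinatorics of boxes.

\section{Highest weight modules}\label{secL}

Let $m,n\ge0$, $m\ne n$, and $N=m+n\ge3$.

\subsection{The algebra $\E_{m|n}$}
Let $q_1=dq^{-1}$, $q_2=q^2$, $q_3=d^{-1}q^{-1}$, with $q_1,q_2$ multiplicatively independent. Fix a square root of $d$. Let $\hat I=\Z/N\Z$. Choose an $N$-periodic sequence $s_i=\pm1$ with $m$ positive terms in a period, and set $|i|=(1-s_is_{i+1})/2$. Define matrices $A,M$ by
\[
A_{i,i}=s_i+s_{i+1},\qquad A_{i-1,i}=A_{i,i-1}=-s_i,\qquad M_{i,i-1}=-M_{i-1,i}=s_i\qquad(i\in\hat I),
\]
all other entries being zero. Write $(\kappa,\nu)=\sum A_{i,j}\kappa_i\nu_j$. Set
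\[
\omega_{i,j}(z,w)=d^{-M_{i,j}/2}\,\frac{d^{M_{i,j}}q^{-A_{i,j}}z-w}{z-w},\qquad
g_{i,j}(z,w)=\frac{\omega_{i,j}(z,w)}{\omega_{j,i}(w,z)}=\frac{d^{M_{i,j}}q^{-A_{i,j}}z-w}{d^{M_{i,j}}z-q^{-A_{i,j}}w}.
\]

The algebra $\E_{m|n}$ has currents $E_i(z),F_i(z)$ of parity $|i|$, series $K_i^\pm(z)$ in $z^{\mp1}$, and a central element $C$, see \cite{BM1}, \cite{BM2}. We consider modules with $C=1$. Then all $K_i^\pm(z)$ commute, and
\begin{gather}
K_i^\pm(z)F_j(w)=g_{i,j}(z,w)F_j(w)K_i^\pm(z),\qquad E_j(w)K_i^\pm(z)=g_{i,j}(z,w)K_i^\pm(z)E_j(w),\label{KF}\\
[E_i(z),F_j(w)]=\frac{\delta_{i,j}}{q-q^{-1}}\,\delta\Bigl(\frac wz\Bigr)\bigl(K_i^+(z)-K_i^-(z)\bigr).\label{EF}
\end{gather}

A \emph{highest weight} is a collection $\psi=(\psi_i(z))_{i\in\hat I}$ of rational functions, regular at $0$ and $\infty$, with $\psi_i(0)\psi_i(\infty)=1$. Write $\psi_i=a_i/b_i$ with coprime polynomials of degree $\ell_i$. Let $L(\psi)$ be the irreducible graded module for the relations above, generated by a vector killed by all $E_i(z)$, on which $K_i^\pm(z)$ act by the expansions of $\psi_i(z)$. Its component $L(\psi)_\nu$, $\nu\in\Z_{\ge0}^{\hat I}$, is obtained by applying $\nu_i$ modes of $F_i(z)$ for each $i$.

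Every irreducible graded highest weight $\E_{m|n}$-module with finite-dimensional components is one of the $L(\psi)$. Indeed, finiteness of the components with $\sum\nu_i=1$ forces the two eigenvalues of $K_i^\pm(z)$ to be expansions of one rational function. The remaining relations of $\E_{m|n}$ will therefore play no role.

\subsection{The shuffle algebra and its bimodules}
Each variable carries a color $i\in\hat I$ and has parity $|i|$. We omit the colors and write $\omega(x,y)$, $\psi(x)$, $p(x)$. A function evaluated on tuples means the product over all their entries. The \emph{weight} of a tuple counts its entries of each color, and $|\nu|=\sum|i|\nu_i$ is its parity. Permutations of variables, flips and traces obey the sign rule.

Draw an arrow $x\to y$ between points of $\hat I\times\C^\times$ if $\omega(x,y)=0$. The arrows are
\begin{equation}\label{arrows}
(i-1,x)\to(i,q_1^{-s_i}x),\qquad (i,x)\to(i-1,q_3^{-s_i}x),\qquad (i,x)\to(i,q_2^{-s_i}x)\quad(|i|=0).
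\end{equation}
Connected components are called \emph{orbits}. Let $\Gamma(\psi)$ be the union of the orbits containing a zero or a pole of $\psi$. We call $\psi,\psi'$ \emph{separated} if $\Gamma(\psi)\cap\Gamma(\psi')=\emptyset$.

Let $\cS_\nu$ be the span of the functions
\begin{equation}\label{hat}
\hat f=\Sym\Bigl(f(x_1,\dots,x_r)\prod_{k<l}\omega(x_k,x_l)\Bigr),
\end{equation}
where $(x_1,\dots,x_r)$ is a tuple of weight $\nu$ in any order, $f$ is a Laurent polynomial, and $\Sym$ is the signed sum over permutations preserving the colors. Such a function is a Laurent polynomial, called its \emph{numerator}, divided by the product of $x_k-x_l$ over the pairs of adjacent colors. The space $\cS=\bigoplus\cS_\nu$ is an associative superalgebra with the product
\[
(\Phi\circ\Psi)(x)=\sum_{x=x'\sqcup x''}\pm\,\Phi(x')\Psi(x'')\,\omega(x',x'').
\]
Let $\cS_+=\bigoplus_{\nu\ne0}\cS_\nu$. Let $\Lambda$ be the ring of Laurent polynomials symmetric in each color. It acts on $\cS$ by multiplication. It is generated by the power sums, and each power sum acts by a derivation.

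Let $\cM(\psi)\subset\cS$ be spanned by those $\hat f$ for which $f$ is divisible by
\[
a(x_1)\cdots a(x_k)\,b(x_{k+1})\cdots b(x_r)\qquad\text{for some }0\le k\le r.
\]
For $\psi'=a'/b'$, $\Phi\in\cM(\psi)$ and $\Psi\in\cM(\psi')$, define
\[
\Phi*\Psi=(a'\Phi)\circ(b\Psi).
\]
This product is associative, $\cM(1)=\cS$, and $\cM(\psi)=\cS*1*\cS$ is an $\cS$-bimodule stable under $\Lambda$.

\begin{lem}\label{expand}
Let $\Phi\in\cM(\psi)_\nu$, and split its variables into tuples $x',x''$ of weights $\kappa,\nu-\kappa$. All coefficients of the expansions of $\Phi(\xi x',x'')$ at $\xi=0$ and $\xi=\infty$ lie in $\cS_\kappa\otimes\cM(\psi)_{\nu-\kappa}$.
\begin{proof}
Group the summands of \eqref{hat} by the positions occupied by $x'$. The factors $\omega$ joining $x'$ to $x''$ expand in Laurent monomials. In each group we are left with products of expressions \eqref{hat} in $x'$ and in $x''$, and the latter keep their factors $a$ and $b$.
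\end{proof}
\end{lem}

\begin{lem}\label{sep}
\begin{enumerate}
\item If $\psi,\psi'$ are separated, then $\cM(\psi)*\cM(\psi')=\cM(\psi\psi')$.
\item If polynomials $\theta=(\theta_i)$ have no zeros in $\Gamma(\psi)$, then $\cM(\psi)=\theta(x)\cM(\psi)+\cS_+*\cM(\psi)$.
\item If no orbit contains both a zero and a pole of $\psi$, then $\cM(\psi)=\cS$.
\end{enumerate}
\begin{proof}
Call $\prod_k h_k(x_k)\prod_{k<l}\omega(x_k,x_l)$ a kernel. Let $\mathsf K,\mathsf K_1,\mathsf K_2,\dots$ be finitely many kernels in the same variables, possibly ordered differently. Suppose that at each point of the torus one of the ratios $\mathsf K/\mathsf K_\alpha$ is regular. By the Nullstellensatz, $\mathsf K$ is then a combination of the $\mathsf K_\alpha$ with Laurent polynomial coefficients. Moreover, given a point, moving to the left all variables which lie in some union of orbits changes a kernel by a factor regular and non-zero at this point.

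(1) The left side is a bimodule containing $1$, so it suffices to show that $1*\cS*1\subset\cM(\psi\psi')$. Here all $h_k=ba'$. Move to the left the variables lying in $\Gamma(\psi')$ and give them the factor $aa'$. Give the others the factor $bb'$.

(2) At a point where $\theta(x)\ne0$ use $\theta(x)\mathsf K$. At any other point some variables lie outside $\Gamma(\psi)$. Move them to the left and give them the factor $a$.

(3) Here all $h_k=1$. Move to the left the variables whose orbits contain no zero of $a$ and give them the factor $a$. Give the others the factor $b$.
\end{proof}
\end{lem}

\subsection{Degree conditions}
In the notation of Lemma \ref{expand}, let $\deg_\kappa\Phi$ be the order of growth of $\Phi(\xi x',x'')$ at $\xi=\infty$, and $\ord_\kappa\Phi$ its order of vanishing at $\xi=0$. Define the finite-dimensional space
\[
V(\psi)_\nu=\{\Phi\in\cM(\psi)_\nu\ |\ \ord_\kappa\Phi\ge0,\ \ \deg_\kappa\Phi<\ell\cdot\kappa\ \text{ for all }0\ne\kappa\le\nu\}.
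\]
For $p\in\C^{\hat I}$, let $J_p\subset\cM(\psi)$ be the span of the twisted commutators
\begin{equation}\label{Jp}
\sigma*\Phi-(-1)^{|\sigma||\Phi|}p^\kappa\,\Phi*\sigma\qquad(\sigma\in\cS_\kappa,\ \kappa\ne0).
\end{equation}
It is stable under $\Lambda$, and it is already spanned by the commutators in which $\sigma$ has one variable. We have $J_0=\cS_+*\cM(\psi)$, and we set $J_\infty=\cM(\psi)*\cS_+$. We call $p$ \emph{resonant} in weight $\nu$ if
\begin{equation}\label{res}
p^\kappa=\bigl(\psi(\infty)^\kappa q^{-(\kappa,\nu-\kappa)}\bigr)^{\pm1}\qquad\text{for some }0\ne\kappa\le\nu.
\end{equation}
Let $\cO$ be the ring of rational functions of $p$ with poles only on the divisors \eqref{res}.

\begin{lem}\label{reduce}
\begin{enumerate}
\item We have $\cM(\psi)_\nu=V(\psi)_\nu+(J_p)_\nu$ for non-resonant $p$, for $p=\infty$, and over the ring $\cO$.
\item Every homogeneous element of $\cS_+$ is the sum of a homogeneous element with $\ord_\kappa>0$ for all $\kappa\neq0$ and of products $\sigma*\sigma'$ with $\sigma\in\cS_+$ homogeneous of degree at most $0$.
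\end{enumerate}
\begin{proof}
Let $\Phi\in\cM(\psi)_\nu$ and $h=\max_{\kappa\ne0}(\deg_\kappa\Phi-\ell\cdot\kappa)$. Assume $h\ge0$, and choose a maximal $\kappa$ at which the maximum is attained. By Lemma \ref{expand}, the leading coefficient of $\Phi(\xi x',x'')$ is $\sum\sigma_\alpha(x')\Phi_\alpha(x'')$. Here $\sigma_\alpha\in\cS_\kappa$ are homogeneous of degree $\ell\cdot\kappa+h$, $\Phi_\alpha\in\cM(\psi)_{\nu-\kappa}$, and both families are linearly independent. Comparing iterated expansions, we get for $\kappa',\kappa''\ne0$
\begin{equation}\label{bounds}
\deg_{\kappa'}\sigma_\alpha\le\deg_{\kappa'}\Phi\le\ell\cdot\kappa'+h,\qquad
\deg_{\kappa''}\Phi_\alpha\le\deg_{\kappa+\kappa''}\Phi-\ell\cdot\kappa-h<\ell\cdot\kappa''.
\end{equation}

Let $\sigma_\alpha^\circ$ be $\sigma_\alpha$ divided by $x^{\ell_i}$ for each variable $x$ of color $i$. The function $\omega$ has finite non-zero limits at $0$ and $\infty$. Hence both $\sigma_\alpha^\circ*\Phi_\alpha$ and $\Phi_\alpha*\sigma_\alpha^\circ$ satisfy $\deg_\mu\le\ell\cdot\mu+h$, with equality possible only for $\mu\le\kappa$. For $\mu=\kappa$, only the summand in which $x'$ are the variables of $\sigma^\circ_\alpha$ contributes to the leading coefficient. So the sum of the commutators \eqref{Jp} of $\sigma_\alpha^\circ$ and $\Phi_\alpha$ has the same leading coefficient as $\Phi$, up to a non-zero constant and the factor
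\[
\psi(\infty)^\kappa q^{-(\kappa,\nu-\kappa)}-p^\kappa.
\]
For $p=\infty$ we use $\sum\Phi_\alpha*\sigma_\alpha^\circ$ instead. Subtracting a multiple of this element from $\Phi$, we remove $\kappa$ from the set where the maximum is attained and add to this set only smaller weights. After finitely many steps $h<0$.

These steps preserve the conditions $\ord_\mu\ge0$. Indeed, $\ord_{\kappa''}\Phi_\alpha\ge\ord_{\kappa''}\Phi$, and by \eqref{bounds}
\[
\ord_{\kappa'}\sigma^\circ_\alpha=\ell\cdot(\kappa-\kappa')+h-\deg_{\kappa-\kappa'}\sigma_\alpha\ge0.
\]

The same steps can be made at $\xi=0$ as long as $h=\max_{\kappa\ne0}(-\ord_\kappa\Phi)\ge0$. In this case $\sigma^\circ_\alpha=\sigma_\alpha$ has degree $-h$, and the factor is $\psi(0)^\kappa q^{(\kappa,\nu-\kappa)}-p^\kappa$. For (1), make the steps at $0$ while $h\ge1$, and then the steps at $\infty$. For (2), take $\psi=1$, $p=0$, and make the steps at $0$ while $h\ge0$.
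\end{proof}
\end{lem}

\subsection{Realization of $L(\psi)$}
Let $F_{i,k}$ act on $\cM(\psi)$ as left multiplication by the function $x^k$ of one variable of color $i$. Let $z$ have color $i$, and let $[\,\cdot\,]^+$ and $[\,\cdot\,]^-$ denote the expansions at $z=\infty$ and $z=0$. Set
\[
K_i^\pm(z)\Phi=\bigl[\psi(z)g(z,x)\bigr]^\pm\Phi,\qquad
\partial_i^\pm(z)\Phi=\Bigl[\frac{\Phi(z,x)}{b(z)\,\omega(x,z)}\Bigr]^\pm,\qquad
E_i(z)=\frac{\partial_i^+(z)-\partial_i^-(z)}{q-q^{-1}}.
\]
These operators preserve $\cM(\psi)$ by Lemma \ref{expand}.

\begin{thm}\label{TL}
\begin{enumerate}
\item The operators above descend to $\cM(\psi)/J_\infty$, and
\[
V(\psi)\ \xrightarrow{\ \sim\ }\ \cM(\psi)/J_\infty\ \cong\ L(\psi).
\]
\item Every linear functional on $L(\psi)_\nu$ is a finite linear combination of derivatives of the numerator at points with coordinates in $\Gamma(\psi)$.
\end{enumerate}
\begin{proof}
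Relations \eqref{KF} are clear. For a function $f$ of one variable of color $j$, the definition of the product gives
\begin{equation}\label{Leib}
\partial_i^\pm(z)(f*\Phi)=\delta_{i,j}f(z)K_i^\pm(z)\Phi+(-1)^{|i||j|}f*\partial_i^\pm(z)\Phi .
\end{equation}
This proves \eqref{EF}. By \eqref{Leib}, to see that $E_i(z)$ preserves $J_\infty$ it is enough to apply it to $1*\sigma$ with $\sigma\in\cS_+$. We have $\partial^\pm_i(z)(1*\sigma)=1*\partial^\pm_i(z)\sigma$. This lies in $J_\infty$ unless $\sigma$ has one variable, and then the two expansions agree.

The quotient is generated by $1$, and is spanned by $V(\psi)$ by Lemma \ref{reduce}. For (1) it remains to show that every non-zero $\Phi\in V(\psi)_\nu$, $\nu\neq0$, is sent to a non-zero constant by a polynomial in the modes of the $E_i(z)$.

For a Laurent polynomial $f$, the constant term of $f(y)E(y_r)\cdots E(y_1)\Phi$ is a non-zero multiple of
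\begin{equation}\label{pair}
\sum_{B\subset\{1,\dots,r\}}(-1)^{\#B}\CT_B\ \frac{f(y)\Phi(y)}{b(y)\prod_{k<l}\omega(y_l,y_k)}.
\end{equation}
Here $\CT_B$ is the constant term in the region where $y_k$ is much smaller (if $k\in B$) or much larger (if $k\notin B$) than $1,y_{k+1},\dots,y_r$.

For $\sigma\in\cS_\nu$, let $(f,\sigma)_\infty$ and $(f,\sigma)_0$ be the constant terms of $f\sigma/\prod_{k<l}\omega(y_l,y_k)$ in the regions $|y_1|\gg\dots\gg|y_r|$ and $|y_1|\ll\dots\ll|y_r|$. Let $\sigma=\hat f_1$. A summand of $\sigma/\prod\omega(y_l,y_k)$ has a factor $g(y_k,y_l)$ for each pair of variables that come in the same order in $f$ and in $f_1$, and no factor for the other pairs. Hence $(f,\hat f_1)=(f_1,\hat f)$ in both regions. So we obtain two bilinear forms on $\cS_\nu$. They are non-degenerate, since a rational function is determined by its expansion, and they pair opposite degrees.

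Let $\Phi_0\in\cS_\nu$ be the homogeneous component of top degree of $\Phi/b(y)$ expanded at $\infty$. Then $\deg_\kappa\Phi_0<0$ for all $\kappa\neq0$. Counting the degree in the largest variables, we see that $(\sigma*\sigma',\Phi_0)_\infty=0$ if $\sigma\in\cS_+$ is homogeneous of degree at most $0$. By Lemma \ref{reduce}(2), there is a homogeneous $\hat f$ with $(\hat f,\Phi_0)_\infty\ne0$ and $\ord_\kappa\hat f>0$ for all $\kappa\ne0$. (Here $f$ may be a sum over several orders of the colors.)

For this $f$, the term $B=\emptyset$ of \eqref{pair} equals $(\hat f,\Phi_0)_\infty$. The sum of the terms with $B$ of weight $\kappa\ne0$ is, up to sign, the value of $(\ ,\ )_0\otimes(\ ,\ )_\infty$ on the expansions of
\[
\frac{\hat f(y',y'')}{\omega(y',y'')\,\omega(y'',y')}\qquad\text{and}\qquad\frac{\Phi(y',y'')}{b(y')b(y'')}
\]
in the region $|y'|\ll1\ll|y''|$, where $y'$ has weight $\kappa$. It vanishes, because the total degree in $y'$ is at least $\ord_\kappa\hat f+\ord_\kappa\Phi>0$. This proves (1).

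By irreducibility, the functionals \eqref{pair} span the dual of $L(\psi)_\nu$. The difference of the constant terms at $\infty$ and $0$ is a sum of residues in $\C^\times$. The denominator of $\Phi$ cancels against those of the $\omega$'s, so the only poles in \eqref{pair} are at the zeros of $b$ and at the arrows $y_l\to y_k$. Taking residues in all variables in turn joins every variable to a zero of $b$ by a chain of arrows. This proves (2).
\end{proof}
\end{thm}

From now on we identify $V(\psi)$ with $L(\psi)$. The ring $\Lambda$ acts on $L(\psi)$, and its joint eigenvalues are tuples $y$ with coordinates in $\Gamma(\psi)$. Let $m_\psi(y)$ be the dimension of the corresponding generalized eigenspace. On this space $K^\pm(z)$ has the eigenvalue $\psi(z)g(z,y)$, so the numbers $m_\psi(y)$ give the $q$-character of $L(\psi)$.

\section{$R$-matrices}\label{secR}

In this section $\psi,\psi'$ are separated. Fix a basis $\{\Psi_\alpha\}$ of $V(\psi')$ with $\Psi_\alpha$ of weight $\kappa_\alpha$.

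\subsection{Tensor products}
By Theorem \ref{TL}(2), if polynomials $\theta_i$ have no zeros in $\Gamma(\psi')$, then $\theta(y)$ is invertible on $L(\psi')$. Hence the projection $\cM(\psi')\to L(\psi')$ extends to functions with such denominators. For $H\in\cM(\psi'\psi)$ and a tuple $w$ outside a countable union of hypersurfaces, let $\rho_w(H)\in L(\psi')$ be the projection of the function
\[
y\ \longmapsto\ \frac{H(y,w)}{a(y)\,b'(w)\,\omega(y,w)}.
\]
It is defined because, by \eqref{hat}, $H(\,\cdot\,,w)$ lies in $\cM(\psi')$ up to such denominators.

\begin{lem}\label{rho}
Let $H=\sum\Psi_\alpha*\Phi_\alpha$, where each $\Phi_\alpha\in\cM(\psi)$ has at least $r$ variables. If $w$ has $r$ coordinates, then $\rho_w(H)=\sum\Phi_\alpha(w)\Psi_\alpha$, the sum being over those $\Phi_\alpha$ which have the weight of $w$.
\begin{proof}
Consider $(\Psi_\alpha*\Phi_\alpha)(y,w)$, and fix the way $w$ is distributed between the two factors. The summands in which $\Phi_\alpha$ receives some of the variables $y$ add up to an element of $\cM(\psi')*\cS_+$, up to denominators of the allowed type. They project to zero. In any other summand $\Phi_\alpha$ receives all of $w$, and we get $a(y)\Psi_\alpha(y)\,b'(w)\Phi_\alpha(w)\,\omega(y,w)$.
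\end{proof}
\end{lem}

\begin{prop}\label{tensor}
The product $*$ gives isomorphisms
\[
V(\psi')\otimes\cM(\psi)\xrightarrow{\ \sim\ }\cM(\psi'\psi),\qquad
V(\psi')\otimes V(\psi)\xrightarrow{\ \sim\ }V(\psi'\psi).
\]
In particular, $\cM(\psi')$ is a free right $\cS$-module with basis $\{\Psi_\alpha\}$.
\begin{proof}
The first map is injective by Lemma \ref{rho}, applied with the least number of variables of a non-zero $\Phi_\alpha$. Lemma \ref{reduce} with $p=\infty$ and induction on the weight give $\cM(\psi')=V(\psi')*\cS$. So the first map is surjective by Lemma \ref{sep}(1).

The degree conditions are checked on each summand of the product, hence $V(\psi')*V(\psi)\subset V(\psi'\psi)$. We have shown that $\cM(\psi'\psi)\cong V(\psi')\otimes V(\psi)\otimes\cS$ as a right module. By Theorem \ref{TL} the two sides of the second map have the same dimension in each weight.
\end{proof}
\end{prop}

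Thus $L(\psi')\otimes L(\psi)$ becomes a module isomorphic to $L(\psi'\psi)$. On the horizontal subalgebra this is the usual tensor product, as the next lemma shows. Write $K_i=K_i^+(\infty)$.

\begin{lem}
On $L(\psi')\otimes L(\psi)$ the generators $F_{i,0}$ and $E_{i,0}$ act by the Drinfeld--Jimbo formulas $F_{i,0}\otimes1+K_i\otimes F_{i,0}$ and $E_{i,0}\otimes K_i^{-1}+1\otimes E_{i,0}$.
\begin{proof}
Let $e$ be the function $1$ of one variable of color $i$, and let $\Psi\in V(\psi')$. One step of the reduction in Lemma \ref{reduce} shows that $e*\Psi-(-1)^{|i||\Psi|}(K_i\Psi)*e$ lies in $V(\psi')$. So it equals $F_{i,0}\Psi$, and the first formula follows. On $V(\psi)$ the constant term of $\partial^+_i(z)$ is zero, and that of $\partial_i^-(z)$ is the evaluation at $z=0$, which preserves the degree conditions. Evaluating a product at $z=0$ gives the second formula.
\end{proof}
\end{lem}

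\subsection{Definition of the $R$-matrix}
By Proposition \ref{tensor}, for $\Phi\in\cM(\psi)$ there are unique $\Phi_{\beta\alpha}\in\cM(\psi)$ such that
\begin{equation}\label{reorder}
\Phi*\Psi_\alpha=\sum_\beta\Psi_\beta*\Phi_{\beta\alpha}.
\end{equation}
If $\Phi\in V(\psi)$, then $\Phi_{\beta\alpha}\in V(\psi)$.

\begin{dfn}
The \emph{$R$-matrix} on $L(\psi')\otimes L(\psi)$ is the operator
\[
R(\Psi_\alpha\otimes\Phi)=(-1)^{|\Psi_\alpha||\Phi|}\sum_\beta\Psi_\beta\otimes\Phi_{\beta\alpha}.
\]
\end{dfn}

The flip followed by $R$ is the isomorphism of irreducible modules $L(\psi)\otimes L(\psi')\to L(\psi')\otimes L(\psi)$ which fixes $1\otimes 1$. For three pairwise separated weights the Yang--Baxter equation holds, since both of its sides rewrite a product of three factors in the opposite order. If $\psi'(z)$ is replaced by $\psi'(z/u)$, then $V(\psi')$ changes by a rescaling of the variables. The products in \eqref{reorder} are Laurent polynomials in $u$, so $R$ is a rational function of $u$.

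\section{Baxter operators and transfer matrices}\label{secB}

Fix $\psi$ and $\nu$, and write $\cM=\cM(\psi)_\nu$, $V=V(\psi)_\nu$.

\subsection{Baxter operators}

\begin{lem}\label{flat}
We have $\cM\otimes\cO=(V\otimes\cO)\oplus J_p$. The projection $\pi$ onto $V\otimes\cO$ is a power series in the $p_i^{-1}$, whose constant term is the projection along $J_\infty$.
\begin{proof}
By Lemma \ref{reduce}, it is enough to construct $\pi:\cM\to V[[p_i^{-1}]]$ which is the identity on $V$ and kills \eqref{Jp}. We have $\cM(\psi)=V(\psi)\otimes\cS$. Define $\pi$ on the remaining summands recursively by
\[
\pi(\Phi*\sigma)=(-1)^{|\sigma||\Phi|}p^{-\kappa}\pi(\sigma*\Phi)\qquad(\Phi\in V(\psi),\ \sigma\in\cS_\kappa,\ \kappa\ne0).
\]
We need this identity for all $\Phi$. For $\Phi=\Phi'*\sigma'$ with $\Phi'\in V(\psi)$, the difference of its two sides is $\pm p^{-\kappa}$ times the analogous difference for the pair $\sigma*\Phi'$, $\sigma'$. So it vanishes to all orders in the $p_i^{-1}$.
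\end{proof}
\end{lem}

Thus $L(\psi)_\nu\cong\cM/J_p$ for every non-resonant $p$, and we get an action of $\Lambda$ on $L(\psi)_\nu$ depending on $p$.

\begin{dfn}
The \emph{Baxter operator} $Q_i(z)$ is the operator on $L(\psi)_\nu\cong\cM/J_p$ of multiplication by $\prod_{k=1}^{\nu_i}(1-x_{i,k}/z)$.
\end{dfn}

In the same way we regard as operators the polynomials
\[
P_i^+(z)=a_i(z)\prod_{j,k}\bigl(d^{M_{i,j}}q^{-A_{i,j}}z-x_{j,k}\bigr),\qquad
P_i^-(z)=b_i(z)\prod_{j,k}\bigl(d^{M_{i,j}}z-q^{-A_{i,j}}x_{j,k}\bigr),
\]
where $j$ runs over the colors with $A_{i,j}\ne0$. Their ratio is
\[
\fa_i(z)=\psi_i(z)\prod_{j\in\hat I}q^{-A_{i,j}\nu_j}\,\frac{Q_j(d^{M_{i,j}}q^{-A_{i,j}}z)}{Q_j(d^{M_{i,j}}q^{A_{i,j}}z)}.
\]
A tuple is \emph{admissible} if its coordinates are distinct points of $\hat I\times\C^\times$, none of them is a zero or a pole of $\psi$, and no two are joined by an arrow. Tuples are considered up to permutation. Let $\ev_w(\Phi)$ be the value of the numerator of $\Phi$ at $w$.

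\begin{thm}\label{TQ}
\begin{enumerate}
\item The coefficients of the $Q_i(z)$ commute. They are rational in $p$ with poles only on the divisors \eqref{res}.
\item The operator polynomial $P_i^+(z)+(-1)^{|i|}p_iP_i^-(z)$ is divisible by $z^{\nu_i}Q_i(z)$.
\item Let $p$ be non-resonant, and let $w$ be an admissible solution of \eqref{BAE} of weight $\nu$. Then $\ev_w$ is a non-zero functional on $L(\psi)_\nu$, and
\[
\ev_w\circ\, Q_i(z)=\prod_k(1-w_{i,k}/z)\,\ev_w .
\]
\end{enumerate}
\begin{proof}
Part (1) follows from Lemma \ref{flat}.

For a function $f$ of one variable of color $i$, the commutator \eqref{Jp} of $f$ and $\Phi'$ is
\begin{equation}\label{comm}
\sum_k\pm f(x_{i,k})\,\Phi'(x^{k})\bigl(a(x_{i,k})\,\omega(x_{i,k},x^{k})-p_i\,b(x_{i,k})\,\omega(x^{k},x_{i,k})\bigr),
\end{equation}
where $x^{k}$ is $x$ with $x_{i,k}$ removed.

Let $\Phi\in\cM$. Multiply $\Phi(z,x)$ by the product of $z-x_l$ over the colors adjacent to $i$. If $i$ is odd, also divide it by the product of $z-x_l$ over the color $i$. The result is a Laurent polynomial $\sum_e z^e\Phi_e(x)$, and $\Phi_e\in\cM(\psi)$ by Lemma \ref{expand}. Add up the elements \eqref{comm} for the pairs $z^ef,\Phi_e$. Up to a non-zero constant, and a factor $z$ in $f$ when $i$ is even, we get
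\[
\Phi(x)\sum_k f(x_{i,k})\,\frac{P_i^+(x_{i,k})+(-1)^{|i|}p_iP_i^-(x_{i,k})}{\prod_{l\ne k}(x_{i,k}-x_{i,l})}\ \in\ J_p .
\]
For even $i$ the sign changes because of the factors $\pm(q^{-A_{i,i}}-1)x_{i,k}$ in $P_i^\pm(x_{i,k})$. For $f=1,z,z^2,\dots$ these sums are the coefficients of the negative powers of $z$ in the expansion of $(P_i^++(-1)^{|i|}p_iP_i^-)/z^{\nu_i}Q_i$ at $\infty$. This proves (2).

By \eqref{comm} and \eqref{BAE}, the functional $\ev_w$ kills $J_p$. It is non-zero on $\cM$: since $w$ is admissible, one can choose $f$ in \eqref{hat} so that exactly one summand survives at $w$. This proves (3).
\end{proof}
\end{thm}

We call $\ev_w$ the \emph{Bethe covector}. On a tensor product it is given explicitly by $\Phi_1\otimes\dots\otimes\Phi_r\mapsto\ev_w(\Phi_1*\dots*\Phi_r)$.

\subsection{Transfer matrices}
Let $\psi'$ be separated from $\psi$. The \emph{transfer matrix} with auxiliary module $L(\psi')$ is
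\[
T_{\psi'}=\Str_{L(\psi')}\bigl((p^{\deg}\otimes1)R\bigr)\ \in\ \mathrm{End}\,L(\psi)_\nu[[p]],
\]
where $p^{\deg}=p^\kappa$ on $L(\psi')_\kappa$. If $\psi=\psi^{(1)}\cdots\psi^{(r)}$ with pairwise separated factors, then $L(\psi)=L(\psi^{(1)})\otimes\dots\otimes L(\psi^{(r)})$ and $R=R_{0,1}\cdots R_{0,r}$. So this is the transfer matrix of an inhomogeneous XXZ chain with twist $p$.

Write $\psi'(x)=\prod_{i,k}\psi_i'(x_{i,k})$. Up to a constant, it is the product of the values of the $Q_i$ at the zeros of $\psi'_i$, divided by their values at the poles.

\begin{thm}\label{TT}
For all separated $\psi,\psi'$ we have
\begin{equation}\label{Tform}
T_{\psi'}=\psi'(x)\sum_y(-1)^{|y|}\,m_{\psi'}(y)\prod_{k}\frac{p(y_k)}{\fa(y_k)},
\end{equation}
where the Baxter operators are expanded at $p=0$. In particular, all transfer matrices commute.
\begin{proof}
All denominators in \eqref{Tform} have the form $\theta(x)$, where the zeros of $\theta$ lie in $\Gamma(\psi')$. By Lemma \ref{sep}(2), such a $\theta(x)$ is invertible on $\cM/J_0$, hence on $V[[p]]$. So the right side is defined. Denote it by $\tau(x)$.

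Extend the transfer matrix to the whole of $\cM$ using \eqref{reorder}:
\[
T\Phi=\sum_\alpha\epsilon_\alpha\,p^{\kappa_\alpha}\Phi_{\alpha\alpha}\in\cM[[p]],\qquad\epsilon_\alpha=(-1)^{|\kappa_\alpha|(1+|\nu|)}.
\]
On $V$ we have $\pi T=T=T_{\psi'}$.

First, we show that $\pi T$ commutes with $\Lambda$. Let $D$ be multiplication by a power sum. By Proposition \ref{tensor}, $D\Psi_\alpha=\sum\Psi_\beta*\sigma_{\beta\alpha}$ with $\sigma_{\beta\alpha}\in\cS_{\kappa_\alpha-\kappa_\beta}$. Applying the derivation $D$ to \eqref{reorder}, we obtain
\[
(D\Phi)_{\alpha\alpha}=D\Phi_{\alpha\alpha}+\sum_\beta\bigl(\sigma_{\alpha\beta}*\Phi_{\beta\alpha}-\Phi_{\alpha\beta}*\sigma_{\beta\alpha}\bigr).
\]
By \eqref{Jp},
\[
\epsilon_\alpha\,p^{\kappa_\alpha}\,\sigma_{\alpha\beta}*\Phi_{\beta\alpha}\equiv
\epsilon_\beta\,p^{\kappa_\beta}\,\Phi_{\beta\alpha}*\sigma_{\alpha\beta}\pmod{J_p}.
\]
Hence the additional terms cancel in the trace, and $\pi TD=D\pi T$.

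Next, we compute $T$ on special elements. Work modulo a fixed power of the ideal generated by the $p_i$, so that only finitely many weights of $L(\psi')$ are involved. By Theorem \ref{TL}(2), the projection to these weight spaces depends on finitely many derivatives at finitely many points. Choose polynomials $\theta$ with zeros in $\Gamma(\psi')$ which vanish to sufficiently high order at all coordinates of these points and clear the denominators of $\tau(x)$.

Let $\Phi\in\theta(x)\cM$. In $\rho_w(\Phi*\Psi_\alpha)$, the summands in which $\Phi$ receives one of the variables $y$ vanish to high order and do not contribute. Hence $\rho_w(\Phi*\Psi_\alpha)=0$ if $w$ has fewer coordinates than $\Phi$ has variables. If $w$ has weight $\nu$, only one summand remains, and
\[
\rho_w(\Phi*\Psi_\alpha)=(-1)^{|\kappa_\alpha||\nu|}\,\Phi(w)\,\psi'(w)\cdot\frac{1}{\psi(y)\,g(y,w)}\,\Psi_\alpha .
\]
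By Lemma \ref{rho}, no non-zero $\Phi_{\beta\alpha}$ has fewer variables than $\Phi$, and the left side equals $\sum_\beta\Phi_{\beta\alpha}(w)\Psi_\beta$. The trace of a symmetric function of $y$ on $L(\psi')_\kappa$ is the sum of its values with multiplicities $m_{\psi'}(y)$. Therefore $T\Phi=\tau(x)\Phi$ as rational functions.

Now for any $\Phi\in V$ we have
\[
\theta(x)\,T_{\psi'}\Phi=\pi T(\theta\Phi)=\pi(\tau\theta\Phi)=\theta(x)\,\tau(x)\,\Phi ,
\]
and $\theta(x)$ is invertible.
\end{proof}
\end{thm}

\section{Completeness}\label{secC}

In this section we use that $m\ne n$.

\subsection{Crystalline highest weights}
Let $\sz,\sw$ be two letters. Put $\su_j=\sz$ if $s_j=1$, $\su_j=\sw$ if $s_j=-1$, and $\bar\su_j=\sz\sw/\su_j$. A \emph{box} is a pair $X=(j,\mu)$, where $j\in\Z$ and $\mu$ is a Laurent monomial in $\sz,\sw$. The boxes are ordered by the \emph{steps}
\[
(j-1,\mu)\to(j,\mu),\qquad(j,\mu)\to(j-1,\su_j\mu),\qquad(j,\mu)\to(j,\bar\su_j\mu)\quad(|j|=0).
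\]
Write $X^\pm=(j,(\sz\sw)^{\pm1}\mu)$. The \emph{column} of $X$ is the set $\{(j,(\sz\sw)^k\mu)\,|\,k\in\Z\}$.

Fix an orbit and a point $(0,u)$ in it. The \emph{content} of $X=(j,\sz^k\sw^l)$ is the point
\[
c_X=\bigl(j,\ u\,q_1^{-S_j}q_2^{k-l}\bigr),\qquad\text{where }S_0=0,\quad S_j-S_{j-1}=s_j .
\]
Since $m\ne n$, the content identifies columns with the points of the orbit. Steps go to the arrows \eqref{arrows}.

For an upper set $U$ of boxes, define
\begin{equation}\label{chi}
\chi_U(X)=1_U(X)-1_U(X^-)-\#\{Y\in U\,|\,Y\to X\}+\#\{Y\in U\,|\,X^-\to Y\}.
\end{equation}
For a point $c$ of the orbit, let $\chi_U(c)$ be the sum of $\chi_U(X)$ over the column of $c$.

\begin{dfn}
A highest weight $\psi$ is \emph{crystalline} if the following holds for every orbit containing a pole of $\psi$. There is a non-empty proper upper set $U$, whose complement has no maximal element, such that $\psi$ has a pole of order at most $\chi_U(c)$ at each point $c$ of the orbit. Zeros count as poles of negative order.

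Call a column \emph{forbidden} if this inequality is strict. Remove from $U$ its boxes in forbidden columns and all boxes above them. The disjoint union of the remaining posets over the orbits is the \emph{crystal} $\cC$ of $\psi$. A finite lower set of $\cC$ is called an \emph{ideal}.
\end{dfn}

Suppose that $\psi$ has at most one pole in each orbit, counted with multiplicity, and arbitrary zeros. Then $\psi$ is crystalline, by Lemma \ref{box}(4). For instance, let $\psi_i$ be proportional to $(z-u')/(z-u)$ and $\psi_j=1$ for $j\neq i$. Then $L(\psi)$ is a MacMahon module for generic $u'$, whose ideals are the $\gl_{m|n}$ analog of plane partitions, and a Fock module for $u'=q_2^{\pm1}u$, cf.\ \cite{FJMM1}, \cite{BM3}. General $U$ allow infinite frozen parts. A product of pairwise separated crystalline weights is crystalline.

Let $\psi$ be crystalline. For an ideal $\lambda$, put $\psi_\lambda(z)=\psi(z)\prod_{X\in\lambda}g(z,c_X)$. A box is \emph{addable} or \emph{removable} if adding it to $\lambda$ or removing it from $\lambda$ gives an ideal.

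\begin{lem}\label{poles}
The poles of $\psi_\lambda$ are simple. They are exactly the contents of the addable and removable boxes.
\begin{proof}
The function $g(z,c)$ has poles at the arrows $c\to z$ and zeros at the arrows $z\to c$. By Lemma \ref{box}(3), the order of the pole of $\psi_\lambda$ at $c$ is at most $\chi_{U\setminus\lambda}(c)$, with equality exactly when the column is not forbidden. Now apply Lemma \ref{box}(2). The minimal boxes of $U\setminus\lambda$ outside the forbidden columns are the addable ones. The maximal boxes of its complement are the removable ones.
\end{proof}
\end{lem}

\begin{lem}\label{upper}
The space $L(\psi)$ is spanned by vectors $v_\lambda$ labeled by the ideals, on which $\Lambda$ acts by evaluation at the contents of $\lambda$.
\begin{proof}
Write $F_i(f)$ for left multiplication by $f$. We construct the $v_\lambda$ by induction on the size, together with the formula
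\begin{equation}\label{Pieri}
F_i(f)v_\lambda=\sum_X f(c_X)\,\gamma_{\lambda,X}\,v_{\lambda\cup X},\qquad\gamma_{\lambda,X}\ne0,
\end{equation}
where $X$ runs over the addable boxes of color $i$. Suppose that the vectors are constructed up to size $r$, and \eqref{Pieri} holds for smaller ideals. Let $\lambda$ have size $r$.

The modes of $E_j(z)$ delete one coordinate from an eigenvalue of $\Lambda$, and an ideal is determined by its contents. So they send $v_\lambda$ to the span of the $v_{\lambda\setminus Y}$ with $Y$ removable. A box addable to $\lambda\setminus Y$ is either $Y$ or addable to $\lambda$. Let $f$ vanish at the contents of all addable and removable boxes of color $i$. By \eqref{EF}, \eqref{Pieri} and Lemma \ref{poles}, all $E_j(z)$ kill $F_i(f)v_\lambda$, so this vector is zero. Therefore, for arbitrary $f$,
\[
F_i(f)v_\lambda=\sum_X f(c_X)\,v_{\lambda,X},
\]
where $X$ is addable or removable, and the $v_{\lambda,X}$ are eigenvectors of $\Lambda$.

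In the shuffle algebra we have $F_i(z)F_j(w)=(-1)^{|i||j|}g_{i,j}(z,w)F_j(w)F_i(z)$, with the denominator cleared. Apply this relation to $v_{\lambda'}$, where $\lambda'$ has size $r-1$, and take the coefficient at $(z,w)=(c_X,c_Y)$ with $X,Y$ addable to $\lambda'$. If $X=Y$, then $g_{i,i}(c_X,c_X)=-(-1)^{|i|}$ gives $v_{\lambda'\cup X,X}=0$. If $X\ne Y$, these boxes are incomparable, so $g(c_X,c_Y)\ne0,\infty$ by Lemma \ref{box}(1). Thus $v_{\lambda'\cup Y,X}$ is a non-zero multiple of $v_{\lambda'\cup X,Y}$. This defines the vectors of size $r+1$ and proves \eqref{Pieri}.
\end{proof}
\end{lem}

\subsection{Solutions of the Bethe equations}
For an ideal $\lambda$ and $X\in\lambda$, define the \emph{hook number}
\[
\sh(X)=\#\{\text{columns containing a box }Y\in\lambda\text{ with }Y\ge X\}.
\]
Let $e(X,Y)$ be the number of arrows $c_X\to c_Y$ minus the number of arrows $c_Y\to c_X$. By Lemma \ref{hook},
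\begin{equation}\label{hooks}
\sh(X)>\sh(Y)\ge1\quad(X<Y),\qquad\qquad \sh(X)-\sum_{Y\in\lambda,\ Y>X}e(X,Y)\,\sh(Y)=1 .
\end{equation}

\begin{prop}\label{solve}
Let $p_i=p_i^\circ/\varepsilon$ with $p_i^\circ\in\C^\times$. For every ideal $\lambda$ and all small $\varepsilon\ne0$, the equations \eqref{BAE} have an admissible non-degenerate solution of the form
\[
x_X=c_X\bigl(1+\varepsilon^{\sh(X)}\xi_X(\varepsilon)\bigr)\qquad(X\in\lambda),
\]
where $\xi_X$ is holomorphic and $\xi_X(0)\ne0$.
\begin{proof}
Substitute these expressions into the equation for $X$, regarding $\xi\in(\C^\times)^\lambda$ as unknown. By Lemma \ref{box}(1), boxes incomparable with $X$ contribute factors which are finite and non-zero at $\varepsilon=0$.

If $Y<X$ and the contents are joined by an arrow, then by \eqref{hooks} the corresponding linear factor is a constant times $\varepsilon^{\sh(X)}\xi_X(1+O(\varepsilon))$. The boxes below $X$ form an ideal to which $X$ is addable. By Lemma \ref{poles}, these boxes together with $\psi$ contribute a constant times $(\varepsilon^{\sh(X)}\xi_X)^{-1}(1+O(\varepsilon))$. A box $Y>X$ contributes a constant times $(\varepsilon^{\sh(Y)}\xi_Y)^{e(X,Y)}(1+O(\varepsilon))$.

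By \eqref{hooks}, the total power of $\varepsilon$ is $-1$. After multiplication by $\varepsilon$, the equations are holomorphic at $\varepsilon=0$, where they become
\[
C_X\,\xi_X^{-1}\prod_{Y>X}\xi_Y^{e(X,Y)}=p^\circ(c_X),\qquad C_X\ne0 .
\]
This system is monomial and triangular. It has a unique solution in $(\C^\times)^\lambda$, with invertible Jacobian, and the implicit function theorem applies. The solution is admissible, since $x_X\ne c_X$, and boxes whose contents are equal or joined by an arrow have different hook numbers.
\end{proof}
\end{prop}

\begin{thm}\label{TC}
Let $\psi$ be crystalline. For each $\nu$, the following holds for all $p$ in a non-empty Zariski open set.
\begin{enumerate}
\item All admissible solutions of \eqref{BAE} of weight $\nu$ are non-degenerate. Their number equals $\dim L(\psi)_\nu$ and equals the number of ideals of weight $\nu$.
\item The Bethe covectors form a basis of $L(\psi)_\nu^*$. The Baxter operators are diagonalizable and have simple joint spectrum.
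\end{enumerate}
\begin{proof}
The solutions in Proposition \ref{solve} for different ideals have different limits as $\varepsilon\to0$. Being non-degenerate, they persist on an open set of $p$. Hence, for $p$ in a Zariski open set, there are at least as many non-degenerate admissible solutions as there are ideals of weight $\nu$.

By Theorem \ref{TQ}(3), different admissible solutions give non-zero covectors with different eigenvalues. So the number of admissible solutions is at most $\dim L(\psi)_\nu$. By Lemma \ref{upper}, this dimension is at most the number of ideals. All three numbers are therefore equal.
\end{proof}
\end{thm}

In particular, the vectors $v_\lambda$ form a basis, and for crystalline $\psi'$ the sum in \eqref{Tform} runs over the ideals. For the MacMahon module of color $i$ we obtain
\[
T_{\psi'}=\Bigl(\frac{u'}{u}\Bigr)^{\nu_i/2}\,\frac{Q_i(u')}{Q_i(u)}\ \sum_\lambda(-1)^{|\lambda|}\prod_{X\in\lambda}\frac{p(c_X)}{\fa(c_X)},
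\]
where $|\lambda|$ is the number of boxes of odd color. The sum does not depend on $u'$. So ratios of transfer matrices recover the Baxter operators, and the transfer matrices also have simple joint spectrum in Theorem \ref{TC}.

\begin{cor}\label{limit}
Let $\psi$ be any highest weight, and let $p$ be non-resonant in weight $\nu$. Every joint eigenvalue of the Baxter operators on $L(\psi)_\nu$ is a limit of admissible solutions of \eqref{BAE} for a sequence of highest weights and twists tending to $(\psi,p)$.
\begin{proof}
Vary the polynomials $a,b$, keeping their degrees. For generic $a,b$, all their zeros are simple and lie in different orbits. Then the weight is crystalline, and $\cM=\cS_\nu$ by Lemma \ref{sep}(3). The corresponding space $V^{\rm gen}\subset\cS_\nu$ does not depend on $a,b$.

The reduction in Lemma \ref{reduce} shows that the projection $\pi^{\rm gen}:\cS_\nu\to V^{\rm gen}$ is regular in $(a,b,p)$ away from \eqref{res}. Its value at the given point is the identity on $V(\psi)_\nu\subset V^{\rm gen}$ and kills $J_p$, so it restricts to $\pi$ on $\cM(\psi)_\nu$. Hence the Baxter operators on $L(\psi)_\nu$ are restrictions of limits of the generic ones. It remains to apply Theorem \ref{TC}.
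\end{proof}
\end{cor}

\appendix

\section{}\label{app}

This Appendix proves the properties of boxes used in Section \ref{secC}.

Each step increases the degree $j+2k+2l$ of $(j,\sz^k\sw^l)$, so the intervals of the poset are finite. Multiplication by $\sz$ or by $\sw$ increases any box. A non-empty proper upper set meets each column in a half-line.

Define the \emph{crown} of $X$ to consist of the boxes $Y$ with $Y\to X$ or $X^-\to Y$. These two kinds of boxes alternate along a circle, and each box of the second kind is smaller than its two neighbors. Indeed, for $X^-=(j,1)$ and $\su=\su_j$, the circle is
\begin{gather*}
(j+1,1)<(j,\su)>(j-1,\su)<(j-1,\sz\sw)>(j,\bar\su)<(j+1,\bar\su)>(j+1,1)\qquad(|j|=0),\\
(j+1,1)<(j+1,\su)>(j-1,\su)<(j-1,\sz\sw)>(j+1,1)\qquad(|j|=1).
\end{gather*}
In particular, the crown lies strictly between $X^-$ and $X$.

\begin{lem}\label{box}
Let $U$ be a non-empty proper upper set.
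\begin{enumerate}
\item Two boxes whose contents are equal or joined by an arrow are comparable.
\item We have $\chi_U(c)\le1$. Equality holds if and only if the column of $c$ contains a minimal box of $U$ or a maximal box of its complement.
\item Removing a minimal box $X$ from $U$ adds to $\chi_U(c)$ the number of arrows $c_X\to c$ and subtracts the number of arrows $c\to c_X$.
\item If $U=\{Y\,|\,Y\ge X\}$, then $\chi_U(Y)=\delta_{X,Y}$, and the complement of $U$ has no maximal element.
\end{enumerate}
\begin{proof}
(1) If $X\to Y$, then $Y^-<X<Y$. So $X$ is comparable with the whole column of $Y$.

(2) In a column, only the lowest box $X$ of $U$ can have $\chi_U(X)\ne0$. If the crown of $X$ does not meet $U$, then $X$ is minimal and $\chi_U(X)=1$. If the crown lies in $U$, then $X^-$ is maximal in the complement and $\chi_U(X)=1$. Otherwise $U$ meets the circle in $k\ge1$ arcs, each ending in boxes of the first kind, and $\chi_U(X)=1-k$.

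(3) This follows from the linearity of \eqref{chi} in $1_U$.

(4) Let $X=(j_0,1)$. Set $\gamma_j=1$ for $j\ge j_0$ and $\gamma_{j-1}=\su_j\gamma_j$ for $j\le j_0$. Then $(j,\mu)\in U$ if and only if $\mu/\gamma_j$ has non-negative exponents. By \eqref{chi}, for both parities of $j$,
\[
(1-\sz)(1-\sw)\sum_\mu\chi_U(j,\mu)\,\mu=(1-\bar\su_j)(\gamma_j-\gamma_{j-1})+\su_{j+1}(1-\bar\su_{j+1})(\gamma_j-\gamma_{j+1}).
\]
For $j>j_0$ the right side is zero. For $j=j_0$ it is $(1-\sz)(1-\sw)$. For $j<j_0$ it is $(1-\sz)(1-\sw)(\gamma_j-\su_{j+1}\gamma_{j+1})=0$.

If $Z$ were maximal in the complement, the proof of (2) would give $\chi_U(Z^+)=1$, hence $Z^+=X$. But the crown of $X$ does not meet $U$, a contradiction.
\end{proof}
\end{lem}

\begin{lem}\label{hook}
The hook numbers of an ideal $\lambda$ satisfy \eqref{hooks}.
\begin{proof}
Let $X<Y$ in $\lambda$. Every column counted by $\sh(Y)$ is counted by $\sh(X)$. Let $Z$ be maximal among the boxes of $\lambda$ with $Z\ge X$ and $Z\not\ge Y$. Suppose that the column of $Z$ is counted by $\sh(Y)$. Then $Z^+\in\lambda$, so all boxes one step above $Z$ lie in $\lambda$. By maximality they are all $\ge Y$. This contradicts the last claim of Lemma \ref{box}(4). Hence $\sh(X)>\sh(Y)$.

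For $Y\in U$, let $\sn(Y)$ be the number of boxes of $\lambda$ which are $\ge Y$, and put $\sh(Y)=0$ if $Y\notin\lambda$. Then $\sh(Y)=\sn(Y)-\sn(Y^+)$. So $\sn(Y)$ is the sum of $\sh$ over $Y$ and the boxes above it in its column.

Lemma \ref{box}(4) says that the coefficients in \eqref{chi} form the M\"obius function of the poset. For $X\in\lambda$, M\"obius inversion gives
\[
1=\sn(X)-\sn(X^+)-\sum_{X\to Y}\sn(Y)+\sum_{Y^-\to X}\sn(Y).
\]
In both sums $Y$ is the lowest box above $X$ in its column. These columns are the ends of the arrows leaving $c_X$ in the first sum, and the starts of the arrows entering $c_X$ in the second. Expressing $\sn$ through $\sh$, we obtain the identity in \eqref{hooks}.
\end{proof}
\end{lem}

\end{document}
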